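\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{algo}{Algorithm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\nnz}{\operatorname{nnz}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\norm}[1]{\left\|#1\right\|_2}
\newcommand{\abs}[1]{\left|#1\right|}

\title{Approximation of matrix coherence and statistical leverage\\ at less than $\epsilon^{-2}$ operations per entry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{statistical leverage scores} of an $n\times d$ matrix $A$ are the diagonal entries of the orthogonal projection onto its column space, and the largest of them is its \emph{coherence}. The fastest known methods for approximating all the scores of a tall matrix to relative error $\epsilon$ spend about $\min\{\epsilon^{-2},\sqrt d\}$ operations per nonzero entry in the worst case. Our main result lowers this cost by a polynomial factor whenever $\epsilon=d^{-\kappa/2}$ for a fixed $0<\kappa<1$. For integer matrices with $O(\log n)$-bit entries, any condition number, and any fixed $\eta>0$, our algorithm runs in time $\nnz(A)\,\epsilon^{-2/(1+\kappa)}d^{\eta}+\poly(d)$, up to powers of $\log n$. At $\epsilon=d^{-1/4}$, for example, $\epsilon^{-2}$ becomes $\epsilon^{-4/3}$. The analysis rests on a new algorithm for multiplying a tall sparse matrix by a dense one, which combines a cancellation identity from fast matrix multiplication with a locally decodable code. A second algorithm approximates the coherence, and every score that is at least the average, without a factor $\epsilon^{-2}$ in the $\nnz(A)$ term. On dense matrices with $n\le\poly(d)$ its leading term is $O(nd)$ for all $\epsilon\ge d^{-0.31}$.
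\end{abstract}

\section{Introduction}

The \emph{statistical leverage} of a row of a matrix measures how much that row is needed to determine the column space. Leverage scores serve as diagnostics in regression and as sampling probabilities in randomized matrix algorithms. Their maximum, the \emph{coherence}, governs how well uniform sampling works. Drineas, Magdon-Ismail, Mahoney, and Woodruff~\cite{DMMW} showed that all the scores of an $n\times d$ matrix $A$ can be approximated to relative error $\epsilon$ without computing an orthogonal basis. The leading term of their running time is $O(nd\,\epsilon^{-2}\log n)$. Clarkson and Woodruff~\cite{CW} replaced $nd$ by $\nnz(A)$, the number of nonzero entries.

The factor $\epsilon^{-2}$ is the dimension of a Johnson--Lindenstrauss projection. For dense matrices it can be absorbed by fast rectangular matrix multiplication~\cite{WY}, but for general sparse matrices it has remained. We give two algorithms that reduce it. The first approximates every score to relative error. The second is much faster, but its error is relative only for scores that are at least the average.

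\subsection{Overview and definitions}

Throughout, $A$ is an $n\times d$ matrix of rank $d\ge2$, given as a list of its nonzero entries. We assume that it has no zero row, since such a row has score zero. We write $a_i\in\R^d$ for the $i$-th row, viewed as a column vector, and $s_i$ for its number of nonzero entries.

\begin{definition}
The \emph{statistical leverage scores} of $A$ are
\[
\ell_i=a_i^T(A^TA)^{-1}a_i,\qquad i=1,\dots,n,
\]
and the \emph{coherence} of $A$ is $\max_i\ell_i$.
\end{definition}

\noindent The scores are the diagonal entries of the projection $A(A^TA)^{-1}A^T$. Hence they lie in $[0,1]$, their average is $d/n$, and the coherence is at least $d/n$.

\subsection{Our main results}

Our first theorem gives the same guarantee as Theorem~1 of~\cite{DMMW}. Its running time is measured on a word RAM with $O(\log n)$-bit words.

\begin{theorem}\label{thm:all}
For every fixed $\eta>0$ there is a constant $C$ for which the following holds. Let $A$ be a full-rank $n\times d$ matrix whose entries are integers of absolute value $n^{O(1)}$. Let $d^{-1/2}\le\epsilon\le1/2$, and define $\kappa\in(0,1]$ by $\epsilon=d^{-\kappa/2}$. Then Algorithm~\ref{alg:all} returns numbers $\tilde\ell_i$ such that, with probability at least $0.8$,
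\[
|\ell_i-\tilde\ell_i|\le\epsilon\,\ell_i\qquad\text{for all } i\in\{1,\dots,n\}.
\]
Its running time is
\[
O\Bigl(\bigl(\nnz(A)\,\epsilon^{-2/(1+\kappa)}\,d^{\eta}+d^{C}\bigr)\log^3n\Bigr).
\]
\end{theorem}

\noindent The bound does not depend on the condition number of $A$, which can be exponential in $d$. Ignoring $d^\eta$, logarithms, and the additive term, the cost per nonzero entry is $d^{\kappa/(1+\kappa)}$. The best earlier bound known to us is $d^{\min\{\kappa,1/2\}}$, so the exponent is strictly smaller for every $\kappa\in(0,1)$:
\begin{center}
\begin{tabular}{l|ccc}
accuracy $\epsilon$ & $d^{-1/8}$ & $d^{-1/4}$ & $d^{-1/3}$\\ \hline
earlier cost per nonzero entry & $d^{1/4}$ & $d^{1/2}$ & $d^{1/2}$\\
Theorem~\ref{thm:all} & $d^{1/5}$ & $d^{1/3}$ & $d^{2/5}$
\end{tabular}
\end{center}

Our second theorem applies to real matrices and, like~\cite{DMMW}, counts arithmetic operations. Here $\omega>2$ is any constant such that $d\times d$ matrices can be multiplied in $O(d^\omega)$ operations. One may take $\omega=2.372$~\cite{ADVXXZ}, and a recent preprint allows any $\omega>9/4$~\cite{OAI}.

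\begin{theorem}\label{thm:large}
Fix $\eta>0$. Let $A$ be a full-rank real $n\times d$ matrix, and let $\epsilon\in(0,1/2]$. Then Algorithm~\ref{alg:large} returns numbers $\tilde\ell_i$ such that, with probability at least $0.8$,
\[
|\ell_i-\tilde\ell_i|\le\epsilon\max\{\ell_i,\,d/n\}\qquad\text{for all } i\in\{1,\dots,n\}.
\]
Its running time is
\[
O\left(\frac{\log n}{\log d}\Bigl(\nnz(A)+n\,\epsilon^{-2}d^{\,\omega-2+\eta}\Bigr)+\epsilon^{-2}d^{\omega}\log d\right).
\]
At the price of an additive term $d^{C}$, with $C$ depending only on $\eta$, the factor $d^{\,\omega-2+\eta}$ can be replaced by $d^{\eta}$.
\end{theorem}

\noindent Since the coherence is at least $d/n$, the number $\max_i\tilde\ell_i$ approximates it to relative error $\epsilon$. If $n\le\poly(d)$ and $\epsilon\ge d^{-0.31}$, then a small $\eta$ gives time $O(nd+\epsilon^{-2}d^\omega\log d)$. The first term is the time needed to read a dense input.

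\subsection{Significance and related work}

\textbf{Earlier algorithms for leverage scores.}
The use of a Johnson--Lindenstrauss projection for this purpose goes back to Spielman and Srivastava~\cite{SS} for graphs, and to~\cite{DMMW} for general matrices. With a sparse subspace embedding it gives time $O(\epsilon^{-2}\nnz(A)\log n)$ plus a polynomial in $d$, $1/\epsilon$ and $\log n$~\cite{CW,NN}. Later work on subspace embeddings~\cite{CCKW,CSWZ,CDDR} improves the additive term but not the leading one. A better dependence on $\epsilon$ is known for special inputs, such as expander graphs~\cite{DKS}.

For dense matrices, Woodruff and Yasuda~\cite{WY} obtain the leading terms
\[
nd\,\poly\log(\epsilon^{-1}\log n)+n\,\poly(\epsilon^{-1}\log n)
\]
from Coppersmith's rectangular multiplication~\cite{Cop}. For very tall matrices, a theorem of Lotti and Romani~\cite{LR} gives all the scores in time $nd^{1+\eta}+\poly(d)$. Finally, once $(A^TA)^{-1}$ is known approximately, the score of row $i$ can be evaluated directly in $O(s_i^2)$ operations. Choosing the best of these methods for each row costs about $\min\{s_i^2,\,s_i\epsilon^{-2},\,d\}$. This gives the bound of $\min\{\epsilon^{-2},\sqrt d\}$ per nonzero entry quoted above.

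\textbf{Sparse matrix multiplication.}
Alman and Vassilevska Williams~\cite{AV} recently showed how to compute selected entries of a thin matrix product faster than either separate inner products or the full product. That task is the transpose of multiplying a sparse matrix by a dense one, and theirs is the closest earlier work to Theorem~\ref{thm:all}. They use an identity of Sch\"onhage~\cite{Sch} in which each output is a sum of products shared with other outputs, together with a private term. Karingula and Lovett~\cite{KL} recast the shared part as a sum along a coordinate line of a grid. Our Lemma~\ref{lem:cube} is a variant of this cancellation, and the idea of sharing belongs to those papers.

Their bounds give a saving when the inner dimension is a small power of the outer dimensions and the density of selected entries is at least an inverse power of the inner dimension. They do not help with the rows that are hardest here, which have at most $\sqrt d$ nonzero entries. Our new ingredient is a Reed--Muller code, which yields a saving at every polynomial sparsity. Local decoding of such codes along lines is classical~\cite{BF}, and their use for amortization is in the spirit of batch codes~\cite{IKOS}.

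\textbf{Diagonal estimation.}
Algorithm~\ref{alg:large} is a diagonal estimator in the sense of Bekas, Kokiopoulou, and Saad~\cite{BKS}, with the rows of a CountSketch matrix~\cite{CCF} as probing vectors. It is also related to an estimator of Magdon-Ismail~\cite{MI}; see Section~\ref{sec:related}.

\subsection{Practical discussion of our algorithms}

Algorithm~\ref{alg:all} is of theoretical interest only. Our proof gives $C=2^{O(1/\eta^2)}$, so the improvement appears only when $n$ is a very large power of $d$. It also gives nothing new when $1/\epsilon=d^{o(1)}$. Algorithm~\ref{alg:large} has neither restriction, and consists of sparse sketches and one dense matrix product. We have not implemented either algorithm.

\subsection{Outline}

Section~\ref{sec:prelim} collects the known results that we use. Section~\ref{sec:alg} describes the two algorithms, and Section~\ref{sec:proofs} analyzes them. Section~\ref{sec:mult} proves the matrix multiplication theorem on which Algorithm~\ref{alg:all} depends. Section~\ref{sec:disc} discusses a related estimator and states what remains open.

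\section{Preliminaries on sketches and linear circuits}\label{sec:prelim}

\subsection{Basic linear algebra and notation}

We write $[n]=\{1,\dots,n\}$, and $\preceq$ for the positive semidefinite order. In both algorithms we put $\epsilon_0=\epsilon/8\le1/16$ and compute a matrix $H$ with
\begin{equation}\label{eq:H}
(1-\epsilon_0)A^TA\preceq H\preceq(1+\epsilon_0)A^TA .
\end{equation}
Let $\hat\ell_i=a_i^TH^{-1}a_i$. Inversion reverses the order, so \eqref{eq:H} implies
\begin{equation}\label{eq:hat}
\frac{\ell_i}{1+\epsilon_0}\le\hat\ell_i\le\frac{\ell_i}{1-\epsilon_0},
\qquad\text{and hence}\qquad |\hat\ell_i-\ell_i|\le2\epsilon_0\ell_i .
\end{equation}

\subsection{Random projections and fast matrix multiplication}

A \emph{CountSketch} with $r$ rows is an $r\times n$ matrix $\Pi$ whose $i$-th column has the single nonzero entry $\zeta_i$, in row $\pi(i)$. The signs $\zeta_i\in\{\pm1\}$ and the indices $\pi(i)\in[r]$ are uniform and independent. The product $\Pi A$ takes $O(\nnz(A)+rd)$ time.

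\begin{lemma}[\cite{CW,MM,NN}]\label{lem:cs}
For a suitable $r=O(d^2/\epsilon_0^2)$, a CountSketch $\Pi$ with $r$ rows has the property that $H=(\Pi A)^T\Pi A$ satisfies \eqref{eq:H} with probability at least $0.9$.
\end{lemma}

\begin{lemma}[Theorem 1.2 of \cite{CSWZ}]\label{lem:cswz}
For every fixed $\alpha>0$, one can compute a matrix $\tilde A$ with $O(\epsilon_0^{-2}d\log d)$ rows in time $O(\nnz(A)+d^\omega)+\epsilon_0^{-2}d^{2+\alpha}\poly\log d$, such that $H=\tilde A^T\tilde A$ satisfies \eqref{eq:H} with probability at least $0.9$.
\end{lemma}

\begin{lemma}[\cite{Ach}]\label{lem:jl}
There is an absolute constant $c_0$ with the following property. Let $w_1,\dots,w_n\in\R^r$, let $K\ge c_0\epsilon_0^{-2}\log n$, and let $\Pi\in\{\pm1\}^{r\times K}$ be uniformly random. With probability at least $0.9$, for all $i\in[n]$,
\[
(1-\epsilon_0)\norm{w_i}^2\le\norm{w_i^T\Pi}^2/K\le(1+\epsilon_0)\norm{w_i}^2 .
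\]
\end{lemma}

The next lemma is needed only for the last sentence of Theorem~\ref{thm:large}.

\begin{lemma}[\cite{LR}]\label{lem:lr}
For every $\eta>0$ there is an integer $c$ such that a $d^c\times d$ matrix can be multiplied by a $d\times d$ matrix in $O(d^{c+1+\eta})$ arithmetic operations.
\end{lemma}

\subsection{Linear circuits}

A \emph{linear circuit} over a field is a sequence of \emph{nodes}. Each node is either an input variable or a gate $v=\alpha v'+\beta v''$, where $v',v''$ are earlier nodes and $\alpha,\beta$ are constants. The \emph{size} is the number of nodes. Every node computes a linear form in the inputs. We use the standard transposition principle~\cite{BCS} in the following form.

\begin{lemma}\label{lem:transpose}
Given a linear circuit of size $Z$ and a weight $w_v$ for each node $v$, the coefficients of the linear form $\sum_vw_vv$ in the input variables can be computed in $O(Z)$ field operations.
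\end{lemma}
\begin{proof}
Process the gates from last to first. At $v=\alpha v'+\beta v''$, add $\alpha w_v$ to $w_{v'}$, add $\beta w_v$ to $w_{v''}$, and set $w_v$ to zero. This leaves the form unchanged. At the end only the inputs have nonzero weight.
\end{proof}

\section{Our main algorithmic results}\label{sec:alg}

\subsection{Outline of our basic approach}

The algorithm of~\cite{DMMW} reads the scores off the row norms of a product $AG$, where $G$ is dense and has about $k=\epsilon^{-2}$ columns. We keep this estimator and compute the product faster.

Consider the transposed task. Vectors $y_1,\dots,y_d$ of length $k$ are fixed, and we must preprocess a vector $x$ so as to report any inner product $\langle x,y_j\rangle$. We can store $x$ itself, with space $k$ and query time $k$. We can also store all the answers, with space $d$ and query time $1$. We show that, when polynomially many vectors $x$ are preprocessed together, one can interpolate geometrically between these extremes. For any $\sigma\in[0,1]$, the preprocessing takes about $k^{1-\sigma}d^{\sigma}$ operations per vector, and a query takes about $k^{1-\sigma}$. Transposing this data structure gives the following theorem, which we prove in Section~\ref{sec:mult}.

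\begin{theorem}\label{thm:mult}
For every fixed $\eta>0$ there is a constant $C$ for which the following holds. Let $X\in\{0,1\}^{n\times d}$ and $Y\in\{0,1\}^{d\times k}$ with $1\le k\le d$, and let $\sigma\in[0,1]$. On a word RAM with $\Omega(\log(nd))$-bit words, the integer matrix $XY$ can be computed deterministically in time
\[
O\Bigl(d^{\eta}\,k^{1-\sigma}\bigl(\nnz(X)+n\,d^{\sigma}\bigr)+d^{C}\Bigr).
\]
\end{theorem}

\noindent For example, if every row of $X$ has $s=d^{\sigma}$ nonzero entries, then the cost per row is about $sk^{1-\sigma}$. The standard methods cost about $\min\{sk,d\}$.

\subsection{Approximating all the statistical leverage scores}

Algorithm~\ref{alg:all} evaluates $a_i^TH^{-1}a_i$ directly for very sparse rows and applies Theorem~\ref{thm:mult} to the others. One difficulty is that the entries of $H^{-1}$ and $G$ may have about $d\log n$ bits before the binary point. However, $A$ has integer entries and the answers are small. We can therefore discard the high-order bits by working modulo an integer of $O(\log n)$ bits.

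Let $\Delta$ be the largest absolute value of an entry of $A$. Floors and residues of matrices are taken entrywise.

\begin{framed}
\begin{algo}[Approximating all the scores]\label{alg:all}\mbox{}

\noindent\textbf{Input:} an integer matrix $A$, and $\epsilon=d^{-\kappa/2}$.\quad\textbf{Output:} $\tilde\ell_i$ for $i\in[n]$.
\begin{enumerate}
\item Draw a CountSketch $\Pi_1$ with $r$ rows as in Lemma~\ref{lem:cs}, and compute $H=(\Pi_1A)^T\Pi_1A$. If $H$ is singular, stop.
\item Draw $\Pi_2\in\{\pm1\}^{r\times K}$ as in Lemma~\ref{lem:jl}, with $K=O(\epsilon^{-2}\log n)$. Compute $H^{-1}$ and $G=H^{-1}(\Pi_1A)^T\Pi_2$ in exact rational arithmetic.
\item Let $M=\lceil nd^3\Delta^4/\epsilon_0\rceil$ and $M'=8rM$. Compute
\[
\bar H=\lfloor MH^{-1}\rfloor\bmod M',\qquad \bar G=\lfloor MG\rfloor\bmod M'.
\]
Below, $\operatorname{res}(\cdot)$ denotes the residue modulo $M'$ that lies in $(-M'/2,M'/2]$.
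\item Let $\theta=d^{\kappa/(1+\kappa)}$. For each row with $s_i\le\theta$, return $\tilde\ell_i=\operatorname{res}(a_i^T\bar Ha_i)/M$.
\item Let $A'$ consist of the remaining rows. Compute $A'\bar G$ using Theorem~\ref{thm:mult}. For each of these rows, return $\tilde\ell_i=\norm{\operatorname{res}(a_i^T\bar G)}^2/(KM^2)$.
\end{enumerate}
\end{algo}
\end{framed}

\subsection{Approximating the large scores and the coherence}

The off-diagonal entries of the projection $A(A^TA)^{-1}A^T$ are small on average, since the squares of the entries in row $i$ sum to $\ell_i$. So we may add many rows of $A$ together with random signs, multiply the sum by $H^{-1}$ once, and use the result for every row in the sum. Algorithm~\ref{alg:large} does this with groups of about $\epsilon^2d^{1-\eta}$ rows.

\begin{framed}
\begin{algo}[Approximating the large scores]\label{alg:large}\mbox{}

\noindent\textbf{Input:} a real matrix $A$, and $\epsilon\in(0,1/2]$.\quad\textbf{Output:} $\tilde\ell_i$ for $i\in[n]$.
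\begin{enumerate}
\item Compute $H$ by Lemma~\ref{lem:cswz}, and invert it. If $H$ is singular, stop.
\item Let $r=\lceil32\,n\,d^{\eta-1}/\epsilon^2\rceil$, and let $q$ be the least odd integer with $d^{\eta q/2}\ge10n$.
\item For each of $q$ independent CountSketch matrices $\Pi$ with $r$ rows, compute $W=\Pi AH^{-1}$. For all $i\in[n]$, compute $z_i=\zeta_i\,\langle a_i,W_{(\pi(i))}\rangle$, where $W_{(j)}$ is row $j$ of $W$.
\item Return as $\tilde\ell_i$ the median of the $q$ values of $z_i$.
\end{enumerate}
\end{algo}
\end{framed}

\section{Proofs of our main theorems}\label{sec:proofs}

\subsection{Sketch of the proofs of Theorems~\ref{thm:all} and~\ref{thm:large}}

Both algorithms estimate $\hat\ell_i$, which is close to $\ell_i$ by \eqref{eq:hat}. For Algorithm~\ref{alg:all}, we check that rounding causes a small error and that reduction modulo $M'$ causes none. The threshold $\theta$ then balances Steps~4 and~5. For Algorithm~\ref{alg:large}, a second moment bound shows that a single estimate fails with probability $O(d^{-\eta})$. This is why $O(\log n/\log d)$ repetitions suffice.

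\subsection{Proof of Theorem~\ref{thm:all}}

Let $w_i=\Pi_1AH^{-1}a_i$. Then $\norm{w_i}^2=\hat\ell_i$ and $a_i^TG=w_i^T\Pi_2$. The vectors $w_i$ do not depend on $\Pi_2$. By Lemmas~\ref{lem:cs} and~\ref{lem:jl}, with probability at least $0.8$ we have both \eqref{eq:H} and
\begin{equation}\label{eq:jl}
\frac{1-\epsilon_0}{1+\epsilon_0}\,\ell_i\le\frac{\norm{a_i^TG}^2}{K}\le\frac{1+\epsilon_0}{1-\epsilon_0}\,\ell_i\qquad\text{for all } i\in[n].
\end{equation}
We condition on this event. The next lemma accounts for Step~3.

\begin{lemma}\label{lem:round}
For every $i\in[n]$,
\[
\abs{\frac{\operatorname{res}(a_i^T\bar Ha_i)}{M}-\hat\ell_i}\le\epsilon_0\ell_i
\qquad\text{and}\qquad
\frac1{\sqrt K}\norm{\frac{\operatorname{res}(a_i^T\bar G)}{M}-a_i^TG}\le\epsilon_0\sqrt{\ell_i}.
\]
\end{lemma}

For a row handled in Step~4, the lemma and \eqref{eq:hat} give $|\tilde\ell_i-\ell_i|\le3\epsilon_0\ell_i$. For a row handled in Step~5, taking square roots in \eqref{eq:jl} gives
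\[
(1-\epsilon_0)\sqrt{\ell_i}\le\norm{a_i^TG}/\sqrt K\le(1+2\epsilon_0)\sqrt{\ell_i}.
\]
By the lemma and the triangle inequality, $(1-2\epsilon_0)^2\ell_i\le\tilde\ell_i\le(1+3\epsilon_0)^2\ell_i$. Since $\epsilon_0\le1/16$, the relative error is at most $7\epsilon_0<\epsilon$ in both cases.

\paragraph{Proof of Lemma~\ref{lem:round}.}
As $a_i$ is a nonzero integer vector,
\[
\ell_i\ge\frac{\norm{a_i}^2}{\norm{A}^2}\ge\frac1{nd\Delta^2}.
\]
The choice of $M$ therefore gives $d^2\Delta^2/M\le\epsilon_0\ell_i\le\epsilon_0\sqrt{\ell_i}\le1$. Taking floors changes each matrix entry by less than $1$, and the absolute values of the entries of $a_i$ sum to at most $d\Delta$. Hence the integer $a_i^T\lfloor MH^{-1}\rfloor a_i$ is within $d^2\Delta^2$ of $M\hat\ell_i$. Likewise, each entry of the integer vector $a_i^T\lfloor MG\rfloor$ is within $d\Delta$ of the corresponding entry of $Ma_i^TG$. This proves both inequalities with these integers in place of the residues.

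It remains to show that the residues equal these integers. They are congruent modulo $M'$, because $a_i$ has integer entries. By \eqref{eq:hat} we have $\hat\ell_i\le2$, so each entry of $a_i^TG=w_i^T\Pi_2$ has absolute value at most $\sqrt r\norm{w_i}\le\sqrt{2r}$. All the integers in question thus have absolute value at most $M\max\{3,\sqrt{2r}+1\}<4rM=M'/2$. \qed

\paragraph{Running time.}
Since $\epsilon\ge d^{-1/2}$, we have $r=O(d^3)$ and $K=O(d\log n)$. Also $M'$ and the entries of $H$ are $n^{O(1)}$. The determinant and the adjugate of $H$ have $O(d\log n)$-bit entries, and fraction-free Gaussian elimination finds them in $d^{O(1)}$ time. So Steps~1--3 take $O(\nnz(A))+d^{O(1)}\log n$ time. Step~4 takes time proportional to $\sum_{i:\,s_i\le\theta}s_i^2\le\theta\nnz(A)$.

In Step~5, the matrix $A'$ has $n'\le\nnz(A)/\theta$ rows. Splitting its entries by sign and binary digit writes it as an integer combination of $O(\log n)$ zero-one matrices, each with at most $\nnz(A)$ nonzero entries. Split $\bar G$ by binary digit too, and cut its columns into $O(\log n)$ blocks of $k=\lfloor\epsilon^{-2}\rfloor\le d$ columns, padding the last block with zeros. This leaves $O(\log^3n)$ products of the kind in Theorem~\ref{thm:mult}.

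Apply that theorem with $\sigma=\kappa/(1+\kappa)$. Then $d^\sigma=\theta$ and $k^{1-\sigma}\le d^{\kappa(1-\sigma)}=\theta$, so each product costs
\[
O\bigl(d^\eta\theta\,(\nnz(A)+n'\theta)+d^C\bigr)=O\bigl(d^\eta\theta\nnz(A)+d^C\bigr).
\]
Combining the results costs $O(n'k)$ per product, and $n'k\le n'k^{1-\sigma}d^\sigma\le\theta\nnz(A)$. The row norms cost no more. As $\theta=\epsilon^{-2/(1+\kappa)}$, the theorem follows. \qed

\subsection{Proof of Theorem~\ref{thm:large}}

Condition on \eqref{eq:H}, which holds with probability at least $0.9$. Fix $i$ and one CountSketch, and write $\hat c_{ij}=a_i^TH^{-1}a_j$. Then
\[
z_i=\hat\ell_i+\sum_{j\ne i}\zeta_i\zeta_j\,\mathbf 1[\pi(j)=\pi(i)]\,\hat c_{ij}.
\]
The terms of the sum have mean zero and are uncorrelated. By \eqref{eq:H} and \eqref{eq:hat},
\[
\mathbf E\,(z_i-\hat\ell_i)^2=\frac1r\sum_{j\ne i}\hat c_{ij}^2
\le\frac{a_i^TH^{-1}A^TAH^{-1}a_i}{r}
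\le\frac{\hat\ell_i}{r(1-\epsilon_0)}\le\frac{2\ell_i}{r}.
\]
Chebyshev's inequality now gives
\[
\mathbf{Pr}\Bigl[\,|z_i-\hat\ell_i|>\tfrac\epsilon2\sqrt{\ell_i\,d/n}\,\Bigr]\le\frac{8n}{r\epsilon^2d}\le\frac{d^{-\eta}}4 .
\]
The median can deviate by this much only if more than half of the $q$ estimates do. That has probability at most $2^q(d^{-\eta}/4)^{q/2}\le1/(10n)$. By a union bound and \eqref{eq:hat}, with overall probability at least $0.8$, every $i$ satisfies
\[
|\tilde\ell_i-\ell_i|\le\tfrac\epsilon2\sqrt{\ell_i\,d/n}+2\epsilon_0\ell_i\le\epsilon\max\{\ell_i,\,d/n\}.
\]

\paragraph{Running time.}
Use Lemma~\ref{lem:cswz} with $\alpha<\omega-2$. Forming $H$ and inverting it by block elimination, Step~1 takes $O(\nnz(A)+\epsilon^{-2}d^\omega\log d)$ time. We have $q=O(\log n/\log d)$. The products $\Pi A$, the numbers $z_i$, and the medians take $O(q(\nnz(A)+rd))$ time in all.

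Stack the matrices $\Pi A$ into one $qr\times d$ matrix. Multiplying it by $H^{-1}$ in square blocks takes
\[
O\bigl((qr/d+1)\,d^\omega\bigr)=O\bigl(qn\epsilon^{-2}d^{\,\omega-2+\eta}+d^\omega\bigr)
\]
operations. If we instead use blocks of $d^c$ rows and Lemma~\ref{lem:lr}, the cost is $O(qn\epsilon^{-2}d^{2\eta}+d^{c+1+\eta})$. Replacing $\eta$ by $\eta/2$ gives the last claim. \qed

\section{Multiplying a sparse matrix by a dense matrix}\label{sec:mult}

This section proves Theorem~\ref{thm:mult} and uses no result other than Lemma~\ref{lem:transpose}. The construction has two parts. The first shows that a single array, cut into subcubes in many different ways, supports fast inner product queries, with one fixed vector for each way of cutting. The second uses a code to make each input vector available in $d$ disjoint places, so that it can meet each of $y_1,\dots,y_d$.

\subsection{Inner products along subcubes}

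Fix integers $L\ge b\ge2$ and $D\ge1$. Let
\[
\U=[b]^{[D]\times[L]},\qquad N=|\U|=b^{DL},\qquad T=[L]^D .
\]
A point $u\in\U$ has coordinates $u_{e,\tau}$, indexed by $e\in[D]$ and $\tau\in[L]$. Each $t\in T$ selects the $D$ coordinates $(e,t_e)$. We write $u_t=(u_{1,t_1},\dots,u_{D,t_D})\in[b]^D$ for their values, and $u_{-t}$ for the values of all other coordinates.

For $R\subseteq[D]$, let $t_R$ denote the set of coordinates $\{(e,t_e):e\in R\}$. For a function $f$ and a set $I$ of its coordinates, let $\Sigma_If$ be the function of the remaining coordinates obtained by summing over those in $I$. We abbreviate $\Sigma_{t_{[D]}}$ to $\Sigma_t$. Products of functions are pointwise.

\begin{lemma}\label{lem:cube}
Let $\F$ be a field, and let $\rho\in\{0,\dots,D\}$. For each $t\in T$, let a function $g_t:[b]^D\to\F$ be given, and put $\psi_t(u)=g_t(u_t)$. There is a linear circuit with inputs $\xi(u)$, $u\in\U$, and of size
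\[
O\bigl(2^D\,bD\,N\,(L/b)^{\rho}\bigr),
\]
such that every value of every function $\Sigma_t(\psi_t\xi)$ is a linear combination of at most $2^Db^{D-\rho}$ nodes.
\end{lemma}

\begin{proof}
For $t\in T$ and $S\subseteq[D]$, define
\[
\Psi_{t_S}=\sum_{t'\in T:\ t'_e\ne t_e\text{ for all }e\in S}\psi_{t'} .
\]
This function depends on $t$ only through $t_S$. As a function on $\U$, it does not depend on the coordinates in $t_S$, since none of its summands does. Expanding $\mathbf 1[t'=t]=\prod_{e\in[D]}(1-\mathbf 1[t'_e\ne t_e])$ gives $\psi_t=\sum_S(-1)^{|S|}\Psi_{t_S}$. Therefore
\begin{equation}\label{eq:ie}
\Sigma_t(\psi_t\xi)=\sum_{S\subseteq[D]}(-1)^{|S|}\,\Sigma_t(\Psi_{t_S}\xi).
\end{equation}
We will express each value of each of these $2^D$ terms through $b^{D-\rho}$ nodes.

Fix $S$. Choose a set $R\subseteq[D]$ of size $\rho$, depending only on $S$, with $R\supseteq S$ if $|S|\le\rho$ and $R\subset S$ otherwise. Let $\bar R=[D]\setminus R$. For each of the $L^\rho$ possible sets $t_R$, the circuit computes one array with $N/b^\rho$ entries, as follows.

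\emph{Case $|S|\le\rho$.} The circuit computes
\[
E_{t_R}=\Sigma_{t_{R\setminus S}}\bigl(\Psi_{t_S}\,\Sigma_{t_S}\xi\bigr)=\Sigma_{t_R}(\Psi_{t_S}\xi).
\]
This depends on $t$ only through $t_R$, because $S\subseteq R$. We have $\Sigma_t(\Psi_{t_S}\xi)=\Sigma_{t_{\bar R}}E_{t_R}$, and each value of the right side is a sum of $b^{D-\rho}$ nodes.

\emph{Case $|S|>\rho$.} The circuit computes $E_{t_R}=\Sigma_{t_R}\xi$. Since $R\subset S$, the function $\Psi_{t_S}$ does not depend on the coordinates in $t_R$. Hence $\Sigma_t(\Psi_{t_S}\xi)=\Sigma_{t_{\bar R}}(\Psi_{t_S}E_{t_R})$. Each value of the right side is a linear combination of $b^{D-\rho}$ nodes, with values of $\Psi_{t_S}$ as coefficients.

It remains to bound the size. For a fixed $S$, sum out one coordinate at a time, going through the elements of $R$ in a fixed order in which those of $S$ come first. After $j$ steps there are $L^j$ arrays with $N/b^j$ entries each. As $L\ge b$, that is at most $N(L/b)^\rho$ entries in total. Each entry costs $b-1$ gates. In the first case, the multiplication by $\Psi_{t_S}$ takes place after step $|S|$ and costs one more gate per entry. So $O(bDN(L/b)^\rho)$ gates suffice for each $S$.
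\end{proof}

\subsection{A code with many disjoint recovery sets}

The following is the usual local decoding property of Reed--Muller codes.

\begin{lemma}\label{lem:rm}
Let $p$ be a prime and $h\ge2$. Suppose that $|T|\le((p-1)/h)^h$ and $d\le p^{h-1}$. There are linear forms $F_J(z)$, $J\in\F_p^h$, in variables $z=(z_t)_{t\in T}$, which are computed together by a linear circuit of size $O(hp^{h+1})$ and have the following property. For every $t\in T$ there are pairwise disjoint sets $\Gamma_{t,1},\dots,\Gamma_{t,d}\subseteq\F_p^h$, each of size $p-1$, such that
\[
z_t=-\sum_{J\in\Gamma_{t,j}}F_J(z)\qquad\text{for every } j\in[d].
\]
\end{lemma}

\begin{proof}
Choose $V\subseteq\F_p$ of size $\lceil(p-1)/h\rceil$, and distinct points $J_t\in V^h$ for $t\in T$. Let $f$ be the polynomial of degree less than $|V|$ in each variable that equals $z_t$ at $J_t$ and vanishes on the rest of $V^h$. Put $F_J(z)=f(J)$. Extending the values from $V$ to $\F_p$ one variable at a time takes $O(hp^{h+1})$ gates.

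The total degree of $f$ is at most $h(|V|-1)<p-1$. We have $\sum_{c\in\F_p}c^e=0$ for $0\le e<p-1$, so the values of $f$ on any line sum to zero. There are $(p^h-1)/(p-1)\ge d$ lines through $J_t$. Take $d$ of them, with $J_t$ removed, as the sets $\Gamma_{t,j}$.
\end{proof}

\subsection{Inner products for a batch of vectors}

We now combine the two lemmas. In this subsection, implied constants may depend on $\delta$.

\begin{lemma}\label{lem:batch}
Fix $\delta\in(0,1/2]$. Let $d\ge2$, $d^\delta\le k\le d$, and $\sigma\in[0,1]$. There are an integer $B\le d^{O(1)}$ and $O(1)$ distinct primes, each of size $O(d)$ and with product greater than $d$, such that the following holds for each of these primes $p$. Given $y_1,\dots,y_d\in\F_p^k$, one can construct in $d^{O(1)}$ time
\begin{enumerate}
\item a linear circuit of size $Z=O(B\,d^{5\delta}k^{1-\sigma}d^{\sigma})$ whose inputs are the entries of $B$ vectors $x_1,\dots,x_B\in\F_p^k$; and
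\item a table that expresses each inner product $\langle x_i,y_j\rangle$ as a linear combination of at most $Q=O(d^{3\delta}k^{1-\sigma})$ nodes.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Parameters.} Let
\[
b=\lceil2^{1/\delta}\rceil,\quad D=\lceil\log_bk\rceil,\quad L=\max\{b,\lceil d^{1/D}\rceil\},\quad \rho=\lceil\sigma D\rceil,\quad m=|T|=L^D .
\]
Then $k\le b^D\le bk$ and $2^D\le2k^\delta\le2d^\delta$. Since $d\le k^{1/\delta}\le b^{D/\delta}$, we have $L=O(1)$. Thus $N\le(bk)^L\le d^{O(1)}$. Also $d\le m\le\max\{bk,2^Dd\}=O(d^{1+\delta})$. It follows that
\begin{equation}\label{eq:par1}
b^{D-\rho}=O(k^{1-\sigma}),\qquad L^\rho\le Lm^\sigma=O(d^{\sigma+\delta}).
\end{equation}
Let $h=\lceil1/\delta\rceil+1$, and take the $h$ smallest primes that are at least $2h\,m^{1/(h-1)}$. Their product exceeds $m\ge d$, and each satisfies the hypotheses of Lemma~\ref{lem:rm}. By Bertrand's postulate each is $O(m^{1/(h-1)})$, so
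\begin{equation}\label{eq:par2}
p=O(d^{2\delta}),\qquad p^h=O(m\,d^{2\delta}).
\end{equation}

\emph{The circuit.} Pad all vectors with zeros to length $b^D$, and regard them as functions on $[b]^D$. Let $B=mN/b^D$. Index the $B$ input vectors as $x_{t,v}$, where $t\in T$ and $v$ ranges over the $N/b^D$ possible values of $u_{-t}$. For each $t$, arrange the vectors $x_{t,v}$ as the subcubes of one array:
\[
\xi_t(u)=x_{t,u_{-t}}(u_t),\qquad u\in\U .
\]
For every $u\in\U$, apply the circuit of Lemma~\ref{lem:rm} to $(\xi_t(u))_{t\in T}$. This produces arrays $\Phi_J:\U\to\F_p$, for $J\in\F_p^h$, with
\begin{equation}\label{eq:dec}
\xi_t=-\sum_{J\in\Gamma_{t,j}}\Phi_J\qquad\text{for all } t\in T,\ j\in[d].
\end{equation}
Then, for each $J$, attach the circuit of Lemma~\ref{lem:cube} to the array $\Phi_J$, using the functions
\[
g_t=\begin{cases}y_j&\text{if } J\in\Gamma_{t,j},\\ 0&\text{if } J\text{ lies in none of }\Gamma_{t,1},\dots,\Gamma_{t,d}.\end{cases}
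\]
This is well defined, because for fixed $t$ the sets $\Gamma_{t,j}$ are disjoint.

\emph{The table.} Fix $t$, $v$ and $j$, and let $\psi(u)=y_j(u_t)$. By the definition of $\xi_t$ and by \eqref{eq:dec},
\[
\langle x_{t,v},y_j\rangle=\bigl(\Sigma_t(\psi\,\xi_t)\bigr)(v)=-\sum_{J\in\Gamma_{t,j}}\bigl(\Sigma_t(\psi\,\Phi_J)\bigr)(v).
\]
For every $J\in\Gamma_{t,j}$, the function $\psi$ is the function $\psi_t$ of the circuit attached to $\Phi_J$. By Lemma~\ref{lem:cube}, the right side is a linear combination of at most $(p-1)2^Db^{D-\rho}$ nodes. By \eqref{eq:par1} and \eqref{eq:par2}, this number is $O(d^{3\delta}k^{1-\sigma})$.

\emph{The size.} Recall that $mN=Bb^D$ and $k\le k^{1-\sigma}d^\sigma$. The $N$ copies of the circuit of Lemma~\ref{lem:rm} have total size
\[
O(Np^{h+1})=O(mNd^{4\delta})=O(Bk\,d^{4\delta}).
\]
The $p^h$ copies of the circuit of Lemma~\ref{lem:cube} have total size
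\[
O\bigl(p^h\,2^DD\,N(L/b)^\rho\bigr)=O\bigl(d^{3\delta}D\cdot B\,b^{D-\rho}L^\rho\bigr)=O\bigl(B\,d^{4\delta}D\,k^{1-\sigma}d^\sigma\bigr).
\]
Since $D=O(\log d)=O(d^\delta)$, both are within the stated bound. Every constant in the circuit and the table is an explicit expression in Lagrange coefficients or in entries of the $y_j$. So both can be written down in time polynomial in $m$, $N$ and $p^h$, which is $d^{O(1)}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mult}}

Let $\delta=\min\{\eta/5,1/2\}$. If $k<d^\delta$ or $d=1$, direct multiplication takes $O(k(\nnz(X)+n))$ time, which suffices. Otherwise apply Lemma~\ref{lem:batch} to the rows $y_1,\dots,y_d$ of $Y$. The entries of $XY$ lie in $\{0,\dots,d\}$. By the Chinese remainder theorem, it is enough to compute $XY$ modulo each of the $O(1)$ primes of that lemma.

Fix such a prime, and construct the circuit and the table once. Cut $X$ into $\lceil n/B\rceil$ batches of $B$ rows, padding the last with zero rows. For a batch $X'$, consider the linear form
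\[
\Lambda(x_1,\dots,x_B)=\sum_{i,j}X'_{ij}\,\langle x_i,y_j\rangle=\sum_{i=1}^B\bigl\langle x_i,(X'Y)_{(i)}\bigr\rangle ,
\]
where $(X'Y)_{(i)}$ is row $i$ of $X'Y$. The coefficients of $\Lambda$ are exactly the entries of $X'Y$ modulo $p$. One table lookup for each nonzero entry of $X'$ writes $\Lambda$ as a weighted sum of nodes, in $O(\nnz(X')Q+Z)$ time. Lemma~\ref{lem:transpose} then finds the coefficients in $O(Z)$ time.

Each field element and each node address occupies $O(1)$ words. Summing over the batches, the total time is
\[
O\bigl(\nnz(X)\,Q+(n/B+1)\,Z\bigr)+d^{O(1)}
=O\Bigl(d^{5\delta}k^{1-\sigma}\bigl(\nnz(X)+n\,d^\sigma\bigr)\Bigr)+d^{O(1)} .
\]
This proves the theorem. \qed

\section{Discussion}\label{sec:disc}

\subsection{A related estimator for the leverage scores}\label{sec:related}

Section~6.1 of~\cite{DMMW} describes an estimator of Magdon-Ismail~\cite{MI}. It takes the diagonal of $A(\Pi A)^\dagger\Pi$ for a subsampled randomized Hadamard transform $\Pi$, and truncates the estimates from below at a polylogarithmic multiple of $d/n$. This gives an $O(\log^2n)$-factor approximation in about $nd^2/\log n$ time.

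Algorithm~\ref{alg:large} takes the diagonal of the similar matrix $AH^{-1}A^T\Pi^T\Pi$, with two differences. The matrix $H$ is independent of $\Pi$, which makes the estimate unbiased for $\hat\ell_i$. Also, each column of $\Pi$ has one nonzero entry, so the $i$-th diagonal entry costs only $O(s_i)$ operations.

The threshold $d/n$ is a convenience. For any $\lambda\in(0,1]$, the same proof with $r=\lceil32d^\eta/(\epsilon^2\lambda)\rceil$ gives error $\epsilon\max\{\ell_i,\lambda\}$. The cost of the dense product then grows as $1/\lambda$.

\subsection{What remains open}

The natural goal is relative error in every score in time about $\nnz(A)+n\epsilon^{-2}+\poly(d)$. We have neither proved nor disproved that this is possible. Theorem~\ref{thm:large} attains it, up to factors of $d^\eta$ and $\log n$, for the coherence and for all scores that are at least $d/n$. For smaller scores, Theorem~\ref{thm:all} is the best bound we can prove.

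It would suffice to improve Theorem~\ref{thm:mult} to time $O(d^\eta(\nnz(X)+nk)+d^C)$. Algorithm~\ref{alg:all} with $\theta=1/\epsilon$ would then spend about $1/\epsilon$ operations per nonzero entry, a cost that Theorem~\ref{thm:all} reaches only at $\kappa=1$. We also do not know whether the additive term $d^C$ can be reduced to about $d^\omega$. Finally, Lemma~\ref{lem:rm} uses positive characteristic, and we do not know whether Theorem~\ref{thm:all} holds for arbitrary real matrices with unit-cost arithmetic.

\end{document}
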